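\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Rems}[subsection]{Remarks}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qv}{\mathbb Q(v)}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\Vn}{\mathcal V(n)}
\newcommand{\Sr}{\mathcal S(n,r)}
\newcommand{\Srk}{\mathcal S_k(n,r)}
\newcommand{\bSr}{\boldsymbol{\mathcal S}(n,r)}
\newcommand{\bS}{\boldsymbol{\mathcal S}(n)}
\newcommand{\Ubar}{\overline{U_k(n)}}
\newcommand{\Thn}{\Theta(n)}
\newcommand{\Thpm}{\Theta^{\pm}(n)}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bse}{\boldsymbol e}
\newcommand{\la}{\lambda}
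\newcommand{\qi}[1]{[\![#1]\!]}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\dv}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[The integral BLM realization by interpolation]{The integral BLM realization of quantum $\mathfrak{gl}_n$ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu realized the Lusztig form of quantum $\mathfrak{gl}_n$ as an explicit lattice in the product of the $q$-Schur algebras. We give a short proof of this theorem, in which Newton interpolation replaces the multiplication formulas for divided powers. The proof does not use the integral PBW theorem or the realization over $\mathbb Q(v)$. It also gives the realization at roots of unity of odd order.
\end{abstract}

\maketitle

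\section{Introduction}

Beilinson, Lusztig and MacPherson (BLM) showed in \cite{BLM} how to recover the quantum enveloping algebra $\bU(n)$ of $\mathfrak{gl}_n$ over $\Qv$ from the $q$-Schur algebras $\bSr$. The integral version of their theorem is due to Fu \cite[4.3, 4.4]{Fu}. It states that the span $\Vn$ over $\sZ=\Z[v,v^{-1}]$ of certain explicit elements $A(\delta,\la)$ of $\prod_{r\geq0}\bSr$ is a subalgebra, and that the natural map $\zeta$ carries the Lusztig form $U(n)$ isomorphically onto it.

The main difficulty is the inclusion $\zeta(U(n))\subseteq\Vn$. Fu obtains it from closed formulas for the products of $A(\delta,\la)$ with all divided powers and all Cartan binomials \cite[3.4, 3.5]{Fu}. These are multiple sums of products of Gaussian coefficients. He then appeals to the triangular relation of BLM and to Lusztig's $\sZ$-basis of $U(n)$. Du and Fu \cite{DF} prove the affine analogue through formulas of the same kind. Over $\Qv$, Du and Zhou \cite{DZ} have given an elementary approach by quantum differential operators.

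We will prove the inclusion without computing these products. In the double coset basis $\{\phi_M\}$, with its original normalization, the multiplication formulas for the Chevalley generators involve only $q=v^2$. So in a product of suitably scaled divided powers, the coefficient of $\phi_{A+\diag(\mu)}$ is a polynomial in $q^{\mu_1},\dots,q^{\mu_n}$. Its values lie in $\sZ$, because the $q$-Schur algebras are defined over $\sZ$. By Newton interpolation it is a $\sZ$-linear combination of Gaussian coefficients, and this is the required inclusion. One induction and a comparison of ranks then give the whole theorem in \ref{main}. Apart from the basic properties of $q$-Schur algebras, we quote three facts: the formulas for multiplying $\phi_M$ by a single Chevalley generator, the existence of $\zeta$, and the PBW theorem over $\Qv$. No summation or product identity for Gaussian coefficients is needed.

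The ingredients have the following sources. The interpolation lemma is the $q$-analogue of P\'olya's theorem on integer-valued polynomials. For one variable see Harman and Hopkins \cite[Proposition 1.2]{HH}, who give earlier references and point out the link with the Cartan part of the Lusztig form. Finkelberg, Travkin, Wan and Yang \cite[\S8]{FTWY} use Cartan parts built by such interpolation to pass from modified to unital integral forms of quantum supergroups. Rescaling the generators so that only even powers of the $K_i$ occur is familiar from the work of Habiro and L\^e \cite{HL}. Our induction step is a form of the one in \cite[3.9]{BLM} and \cite[Lemma 5.2]{DZ}, with their partial order replaced by a quadratic statistic like that in the proof of \cite[4.2]{BLM}. What we add is the observation that evenness and interpolation make the integral multiplication formulas unnecessary.

In \S2 we state the facts that we quote. The interpolation lemma and two lemmas on multiplication are proved in \S3. In \S4 we deduce the realization of $U(n)$, and then, in \ref{root}, that of its specialization at a root of unity of odd order.

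Throughout, $q=v^2$. For $i\in\Z$ put $[i]=\frac{v^i-v^{-i}}{v-v^{-1}}$ and $\qi{i}=\frac{q^i-1}{q-1}=v^{i-1}[i]$. For $t\in\N$ put $[t]^!=[1]\cdots[t]$ and $\qi{t}^!=\qi{1}\cdots\qi{t}$. The Gaussian coefficient $\gb{i}{t}=[i][i-1]\cdots[i-t+1]/[t]^!$ lies in $\sZ$. For $\mu,\delta\in\Z^n$ and $\la\in\N^n$ we write $\mu\cdot\delta=\sum_i\mu_i\delta_i$ and $\gb{\mu}{\la}=\prod_i\gb{\mu_i}{\la_i}$. We order $\Z^n$ componentwise and denote its standard basis by $\bse_1,\dots,\bse_n$.

\section{Quantum $\mathfrak{gl}_n$ and the $q$-Schur algebras}

\begin{Def}
The $\Qv$-algebra $\bU(n)$ has generators $E_h,F_h$ $(1\leq h<n)$ and commuting invertible generators $K_1,\dots,K_n$. The remaining relations are
\begin{gather*}
K_iE_h=v^{\delta_{i,h}-\delta_{i,h+1}}E_hK_i,\qquad
K_iF_h=v^{\delta_{i,h+1}-\delta_{i,h}}F_hK_i,\\
E_hF_j-F_jE_h=\delta_{h,j}\frac{K_hK_{h+1}^{-1}-K_h^{-1}K_{h+1}}{v-v^{-1}},
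\end{gather*}
and the quantum Serre relations of type $A_{n-1}$ among the $E_h$ and among the $F_h$. The Lusztig form $U(n)$ is the $\sZ$-subalgebra generated by the $K_i^{\pm1}$ and the elements
\[
E_h^{(m)}=\frac{E_h^m}{[m]^!},\qquad F_h^{(m)}=\frac{F_h^m}{[m]^!},\qquad
\gb{K_i;0}{m}=\prod_{s=1}^m\frac{v^{1-s}K_i-v^{s-1}K_i^{-1}}{v^s-v^{-s}}\qquad(m\in\N).
\]
\end{Def}

Let $\bU^0$ be the Laurent polynomial subalgebra $\Qv[K_1^{\pm1},\dots,K_n^{\pm1}]$. For $g\in\bU^0$ and $\mu\in\Z^n$, let $g(\mu)$ be the value of $g$ at $K_i=v^{\mu_i}$. Thus $K^\delta=\prod_iK_i^{\delta_i}$ and $\gb{K}{\la}=\prod_i\gb{K_i;0}{\la_i}$ have the values $v^{\mu\cdot\delta}$ and $\gb{\mu}{\la}$.

Write $\Thn$ for the set of $n\times n$ matrices with entries in $\N$, and $\Thpm$ for those with zero diagonal. The matrix units are denoted by $E_{i,j}$, and the vectors of row and column sums of $M$ by $\ro(M)$ and $\co(M)$. We write $M^\pm$ for $M$ with its diagonal replaced by zeros. For $A=(a_{i,j})\in\Thpm$ put
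\[
\hgt(A)=\sum_{i,j}|i-j|\,a_{i,j},\qquad \|A\|=\sum_{i,j}(i-j)^2a_{i,j}.
\]
Let $N_d$ be the number of $A\in\Thpm$ with $\hgt(A)\leq d$. Let $\bU_d$ be the right $\bU^0$-submodule of $\bU(n)$ generated by the words of length at most $d$ in the $E_h$ and $F_h$. Then $\bU_d\bU_{d'}\subseteq\bU_{d+d'}$ and $\bU(n)=\bigcup_d\bU_d$.

\begin{Prop}\label{pbw}
The right $\bU^0$-module $\bU_d$ can be generated by $N_d$ elements.
\end{Prop}

\begin{proof}
By the displayed relations, it suffices to take words in which every $F$ precedes every $E$. By the PBW theorem over $\Qv$ \cite[8.24]{Ja}, the words of length $a$ in the $E_h$ span a space whose dimension is the number of multisets of positive roots of total height $a$. This is the number of upper triangular $A\in\Thpm$ with $\hgt(A)=a$. The same holds for the $F_h$ and lower triangular matrices.
\end{proof}

The $q$-Schur algebra $\Sr$ of Dipper and James \cite{DJ89,DJ91} is a $\sZ$-algebra. It is free over $\sZ$ on the double coset basis $\{\phi_M\}$, indexed by the $M\in\Thn$ whose entries sum to $r$. In the geometric model of \cite[\S1]{BLM} this is the orbit basis $\{e_M\}$; see \cite[A.1]{Du92}. We have $\phi_M\phi_{M'}=0$ unless $\co(M)=\ro(M')$, and
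\[
\phi_{\diag(\ro(M))}\phi_M=\phi_M=\phi_M\phi_{\diag(\co(M))}.
\]
The normalized basis is given by
\[
[M]=v^{-d_M}\phi_M,\qquad d_M=\sum_{i\geq k,\ j<l}m_{i,j}m_{k,l}.
\]

Put $\bSr=\Sr\otimes_\sZ\Qv$ and $\bS=\prod_{r\geq0}\bSr$. We write the elements of $\bS$ as formal sums $\sum_{M\in\Thn}c_M\phi_M$. Those with all $c_M\in\sZ$ form the subring $\prod_{r\geq0}\Sr$. For $A\in\Thpm$, $\delta\in\Z^n$ and $\la\in\N^n$ define
\[
A(\delta,\la)=\sum_{\mu\in\N^n}v^{\mu\cdot\delta}\gb{\mu}{\la}[A+\diag(\mu)],\qquad
\Phi_A=\sum_{\mu\in\N^n}\phi_{A+\diag(\mu)},
\]
and abbreviate $A(\delta,\bo)$ to $A(\delta)$. Note that $\Phi_0=1$.

We take the following from \cite{BLM}. Part (1) is \cite[3.2]{BLM}, which is also the case $m=1$ of \cite[3.1]{Fu} written in the basis $\{\phi_M\}$. Part (2) is recalled in \cite[\S2]{Fu}.

\begin{Prop}\label{blm}
$(1)$ For $M\in\Thn$ and $1\leq h<n$,
\begin{align*}
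\Phi_{E_{h,h+1}}\phi_M&=\sum_{p:\ m_{h+1,p}>0}q^{\sum_{j>p}m_{h,j}}\,\qi{m_{h,p}+1}\,\phi_{M+E_{h,p}-E_{h+1,p}},\\
\Phi_{E_{h+1,h}}\phi_M&=\sum_{p:\ m_{h,p}>0}q^{\sum_{j<p}m_{h+1,j}}\,\qi{m_{h+1,p}+1}\,\phi_{M-E_{h,p}+E_{h+1,p}}.
\end{align*}

$(2)$ There is a $\Qv$-algebra homomorphism $\zeta=(\zeta_r)_{r\geq0}:\bU(n)\to\bS$ with $\zeta(E_h)=E_{h,h+1}(\bo)$, $\zeta(F_h)=E_{h+1,h}(\bo)$ and $\zeta(K^\delta)=0(\delta)$.
\end{Prop}

We regard $\bS$ as a $\bU(n)$-bimodule through $\zeta$. For $g\in\bU^0$ we have $\zeta(g)=\sum_\mu g(\mu)\phi_{\diag(\mu)}$, and so $\phi_Mg=g(\co(M))\phi_M$. Hence, for finitely many $g_A\in\bU^0$,
\begin{equation}\label{coef}
\sum_A\Phi_Ag_A=\sum_A\sum_{\mu\in\N^n}g_A(\co(A)+\mu)\,\phi_{A+\diag(\mu)}.
\end{equation}
A Laurent polynomial that vanishes on a product of infinite sets is zero. Therefore \emph{the $\Phi_A$ are linearly independent in the right $\bU^0$-module $\bS$.}

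The sum defining $d_M$ contains no product of two diagonal entries. So $d_{A+\diag(\mu)}=d_A+\mu\cdot\gamma_A$ for some $\gamma_A\in\N^n$, and
\begin{equation}\label{scale}
\Phi_A=v^{d_A-\co(A)\cdot\gamma_A}A(\bo)K^{\gamma_A}.
\end{equation}
If $A=mE_{i,j}$ with $|i-j|=1$, then $d_A=0$, $\gamma_A=m\bse_i$ and $\co(A)=m\bse_j$. Thus
\begin{equation}\label{scale1}
\Phi_{mE_{i,j}}=(mE_{i,j})(\bo)K_i^m\qquad(|i-j|=1).
\end{equation}

\section{Interpolation and multiplication formulas}

Let $U^0\subseteq U(n)$ be the $\sZ$-span of the elements $K^\delta\gb{K}{\la}$ with $\delta\in\Z^n$ and $\la\in\N^n$. Let $R$ be the $\sZ$-span of the elements
\[
b_\la=K^{-\la}\gb{K}{\la}=\prod_{i=1}^n\prod_{s=1}^{\la_i}\frac{v^{1-s}-v^{s-1}K_i^{-2}}{v^s-v^{-s}}\qquad(\la\in\N^n),
\]
so that $U^0=\sum_\delta K^\delta R$. For $\alpha\in\Z^n$ let $\tau_\alpha$ be the automorphism $K_i\mapsto v^{\alpha_i}K_i$ of $\bU^0$. It satisfies $(\tau_\alpha g)(\mu)=g(\alpha+\mu)$. We call the elements of $\Qv[K_1^{\pm2},\dots,K_n^{\pm2}]$ \emph{even}.

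\begin{Lem}\label{newton}
Let $\alpha\in\Z^n$.

$(1)$ The $b_\la$ are a $\sZ$-basis of $R$, and
\[
R=\{g\in\Qv[K_1^{-2},\dots,K_n^{-2}]\mid g(\alpha+\N^n)\subseteq\sZ\}.
\]

$(2)$ Both $R$ and $U^0$ are $\sZ$-algebras, and $\tau_\alpha$ restricts to an automorphism of each.

$(3)$ If $g$ is even and $g(\alpha+\N^n)\subseteq\sZ$, then $g\in U^0$.
\end{Lem}

\begin{proof}
Denote the right hand side in (1) by $R_\alpha$. Since $b_\la(\mu)=v^{-\la\cdot\mu}\gb{\mu}{\la}$ lies in $\sZ$ for all $\mu\in\Z^n$, we have $R\subseteq R_\alpha$ for every $\alpha$. The $i$-th factor of $b_\la$ has degree $\la_i$ in $K_i^{-2}$, so the $b_\la$ are a $\Qv$-basis of $\Qv[K_1^{-2},\dots,K_n^{-2}]$. For $\mu\in\N^n$ we have $b_\la(\mu)=0$ unless $\la\leq\mu$. Thus $g=\sum_\la c_\la b_\la$ satisfies
\begin{equation}\label{tri}
g(\mu)=v^{-\mu\cdot\mu}c_\mu+\sum_{\la<\mu}c_\la b_\la(\mu)\qquad(\mu\in\N^n).
\end{equation}
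If $g\in R_{\bo}$, induction on $\mu$ shows that every $c_\mu$ lies in $\sZ$. Hence $R_{\bo}=R$. If $g\in R_\alpha$, then $\tau_\alpha g\in R_{\bo}=R\subseteq R_{-\alpha}$, which means that $g\in R_{\bo}=R$. This proves (1).

By (1), $R$ is a ring that is stable under every $\tau_\alpha$. The same then holds for $U^0=\sum_\delta K^\delta R$, which gives (2). For (3), apply (1) to $(K_1\cdots K_n)^{-2t}g$ with $t$ large.
\end{proof}

\begin{Rem}
Evenness cannot be dropped in (3). The element $(K_1-1)/(v-1)$ has all its values in $\sZ$. It is not in $U^0$, because $K_1\mapsto-K_1$ preserves $U^0$ and $(-K_1-1)/(v-1)$ takes the value $-2/(v-1)$. This is our reason for working with $\Phi_A$ and for rescaling the generators.
\end{Rem}

Put $X_h=E_hK_h$ and $Y_h=F_hK_{h+1}$. By \eqref{scale1}, $\zeta(X_h)=\Phi_{E_{h,h+1}}$ and $\zeta(Y_h)=\Phi_{E_{h+1,h}}$. Since $K_hE_h=vE_hK_h$, $K_{h+1}F_h=vF_hK_{h+1}$ and $\qi{m}^!=v^{m(m-1)/2}[m]^!$, we have
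\begin{equation}\label{div}
X_h\dv{m}:=\frac{X_h^m}{\qi{m}^!}=E_h^{(m)}K_h^m,\qquad
Y_h\dv{m}:=\frac{Y_h^m}{\qi{m}^!}=F_h^{(m)}K_{h+1}^m.
\end{equation}

Consider the linear involution of $\bS$ that permutes the $\phi_M$ by reversing the order of the rows and of the columns of $M$. By \ref{blm}(1), it exchanges left multiplication by $X_h$ with left multiplication by $Y_{n-h}$. It also exchanges right multiplication by $K_i$ and by $K_{n+1-i}$, and it permutes the $\Phi_A$, preserving $\hgt(A)$ and $\|A\|$. So every statement below about multiplication by the $X_h$ has a mirror image for the $Y_h$.

Fix $h$. Call a column $p$ \emph{admissible} for $A\in\Thpm$ if $p=h+1$ or $a_{h+1,p}>0$. For such $p$ put $A_p=(A+E_{h,p}-E_{h+1,p})^\pm\in\Thpm$.

\begin{Lem}\label{step}
For $A\in\Thpm$ we have $X_h\Phi_A=\sum_p\Phi_{A_p}c_p$, where $p$ runs over the admissible columns and each $c_p\in\bU^0$ is even. If $p>h$, then $c_p=q^{\sum_{j>p}a_{h,j}}\qi{a_{h,p}+1}$.
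\end{Lem}

\begin{proof}
Sum the first formula of \ref{blm}(1) over all $M$ with $M^\pm=A$. Only admissible columns $p$ contribute. With $L=(\ell_{i,j})=M+E_{h,p}-E_{h+1,p}$, the contribution of $p$ is
\[
\sum_Lq^{\sum_{j>p}\ell_{h,j}}\,\frac{q^{\ell_{h,p}}-1}{q-1}\,\phi_L,
\]
summed over all $L\in\Thn$ with $L^\pm=A_p$ and $\ell_{h,p}>0$. The last condition may be dropped, since the coefficient vanishes when $\ell_{h,p}=0$. The off-diagonal entries of $L$ are fixed, so the coefficient is a polynomial over $\Qv$ in $q^{\ell_{h,h}}$. Now $q^{\ell_{h,h}}$ is the value at $\co(L)$ of the even element $q^{-\co(A_p)_h}K_h^2$. By \eqref{coef}, the sum equals $\Phi_{A_p}c_p$ with $c_p$ even. If $p>h$, then $\ell_{h,h}$ does not occur and the coefficient is the stated constant.
\end{proof}

For $A=mE_{h,h+1}$ only the column $h+1$ is admissible, and the lemma reads $X_h\Phi_{mE_{h,h+1}}=\qi{m+1}\Phi_{(m+1)E_{h,h+1}}$. By induction and symmetry,
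\begin{equation}\label{powers}
\zeta(X_h\dv{m})=\Phi_{mE_{h,h+1}},\qquad \zeta(Y_h\dv{m})=\Phi_{mE_{h+1,h}}.
\end{equation}

\begin{Lem}\label{lead}
Let $0\neq A\in\Thpm$. There are $G\in\{X_h,Y_h\mid 1\leq h<n\}$, $m\geq1$ and $B\in\Thpm$, with $\|B\|<\|A\|$ and $\hgt(B)=\hgt(A)-m$, such that
\[
G\dv{m}\Phi_B=\Phi_A+\sum_C\Phi_Cg_C.
\]
Here $g_C\in\bU^0$, and $C\in\Thpm$ runs over matrices with $\|C\|<\|A\|$ and $\hgt(C)\leq\hgt(A)$.
\end{Lem}

\begin{proof}
By symmetry we may assume that $A$ has a nonzero entry above the diagonal. Choose such an entry $m=a_{h,s}$, $h<s$, with $s$ as large as possible. Put $G=X_h$ and $B=(A-mE_{h,s}+mE_{h+1,s})^\pm$. The $(h,s)$-entry of $B$ is zero, and rows $h$ and $h+1$ of $B$ vanish to the right of column $s$.

Expand $X_h^m\Phi_B$ by applying \ref{step} $m$ times. The terms are indexed by the sequences of $m$ successively admissible columns. No column $p>s$ is ever admissible, since $s\geq h+1$ and the entries of row $h+1$ never increase. A step in column $p$ changes $\hgt$ by $\pm1$, and it changes $\|\cdot\|$ by
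\[
(p-h)^2-(p-h-1)^2=2(p-h)-1,
\]
which is strictly increasing in $p$. Both changes are positive for $p=s$.

The sequence $(s,\dots,s)$ leads from $B$ to $A$, with coefficient $\qi{1}\qi{2}\cdots\qi{m}$. This gives the assertions about $B$. It also shows that every other sequence leads to a matrix $C$ with $\|C\|<\|A\|$ and $\hgt(C)\leq\hgt(A)$. Divide by $\qi{m}^!$.
\end{proof}

\section{Realization of $U(n)$ and of its specializations}

Following \cite{Fu}, put
\[
\Vn=\operatorname{span}_\sZ\{A(\delta,\la)\mid A\in\Thpm,\ \delta\in\Z^n,\ \la\in\N^n\}\subseteq\bS.
\]

\begin{Lem}\label{free}
We have $\Vn=\bigoplus_{A\in\Thpm}A(\bo)U^0=\bigoplus_{A\in\Thpm}\Phi_AU^0$.
\end{Lem}

\begin{proof}
Comparing coefficients gives $A(\delta,\la)=A(\bo)\,\tau_{-\co(A)}\bigl(K^\delta\gb{K}{\la}\bigr)$. For fixed $A$ these elements span $A(\bo)U^0$, by \ref{newton}(2). This module equals $\Phi_AU^0$ by \eqref{scale}. The sum is direct because the $\Phi_A$ are independent over $\bU^0$.
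\end{proof}

The next proposition takes the place of the formulas \cite[3.4, 3.5]{Fu}.

\begin{Prop}\label{into}
We have $\zeta(U(n))\subseteq\Vn$.
\end{Prop}

\begin{proof}
By \eqref{div}, $U(n)$ is generated by $U^0$ and the elements $X_h\dv{m}$, $Y_h\dv{m}$. If $y$ is one of the latter and $g\in U^0$, then $gy=y\,\tau_\alpha(g)$ with $\alpha=\pm m(\bse_h-\bse_{h+1})$. Hence, by \ref{newton}(2), $U(n)=\sum_wwU^0$, where $w$ runs over the products of elements $X_h\dv{m}$ and $Y_h\dv{m}$. By \ref{free} it suffices to show that $\zeta(w)\in\Vn$ for each such $w$.

Repeated use of \ref{step} and its mirror image gives a finite sum
\[
\zeta(w)=w\Phi_0=\sum_A\Phi_Ag_A
\]
with every $g_A$ even. On the other hand, $\zeta(w)$ lies in the ring $\prod_{r\geq0}\Sr$, because its factors do by \eqref{powers}. By \eqref{coef} this means that $g_A(\co(A)+\N^n)\subseteq\sZ$ for every $A$. So $g_A\in U^0$ by \ref{newton}(3), and $\zeta(w)\in\Vn$.
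\end{proof}

\begin{Thm}[{\cite[4.3, 4.4]{Fu}}]\label{main}
The module $\Vn$ is a $\sZ$-subalgebra of $\prod_{r\geq0}\bSr$, and $\zeta$ restricts to an isomorphism of $\sZ$-algebras $U(n)\to\Vn$. For $1\leq h<n$, $m\in\N$, $\delta\in\Z^n$ and $\la\in\N^n$ it sends
\[
E_h^{(m)}\mapsto(mE_{h,h+1})(\bo),\qquad F_h^{(m)}\mapsto(mE_{h+1,h})(\bo),\qquad
K^\delta\gb{K}{\la}\mapsto0(\delta,\la).
\]
In particular, these images generate $\Vn$.
\end{Thm}

\begin{proof}
The first two formulas follow from \eqref{powers}, \eqref{div} and \eqref{scale1} by cancelling $K_h^m$ and $K_{h+1}^m$ respectively. The third is a case of \eqref{coef}.

We show by induction on $\|A\|$ that $\Phi_A=\zeta(u_A)$ for some $u_A\in U(n)\cap\bU_{\hgt(A)}$. Take $u_0=1$. For $A\neq0$, \ref{lead} gives
\[
\zeta(G\dv{m}u_B)=\Phi_A+\sum_C\Phi_Cg_C.
\]
The left hand side lies in $\Vn$ by \ref{into}. So every $g_C$ lies in $U^0$, by \ref{free} and the independence of the $\Phi$'s over $\bU^0$. The element $u_A=G\dv{m}u_B-\sum_Cu_Cg_C$ then has the required properties. Together with \ref{free} and \ref{into}, this proves $\zeta(U(n))=\Vn$. In particular $\Vn$ is a subalgebra.

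For injectivity, fix $d$ and use \ref{pbw} to choose a surjection of right $\bU^0$-modules $\pi:(\bU^0)^{N_d}\to\bU_d$. The image of $\zeta\pi$ contains the $N_d$ independent elements $\Phi_A$ with $\hgt(A)\leq d$. Since $\bU^0$ is a commutative domain, $\ker(\zeta\pi)$ has rank zero. It is a submodule of a free module, so it is zero. Thus $\zeta$ is injective on every $\bU_d$, and hence on $\bU(n)$.
\end{proof}

\begin{Rems}
(1) Extending scalars, we recover the realization over $\Qv$: the map $\zeta$ identifies $\bU(n)$ with $\bigoplus_A\Phi_A\bU^0$, which is the $\Qv$-span of the $A(\delta)$.

(2) Let $g=K^\delta\gb{K}{\la}$. The elements $0(\delta,\la)A(\bo)$, $A(\bo)0(\delta,\la)$ and $A(\delta,\la)$ equal $A(\bo)\tau_\alpha(g)$ for $\alpha=\ro(A)-\co(A)$, $\bo$ and $-\co(A)$ respectively. The $g$ with $\delta\in\{0,1\}^n$ form a basis of $U^0$ by \cite[4.5]{Lu}, so \ref{free} also yields the three bases of $\Vn$ in \cite[4.2]{Fu}. We do not use these bases.
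\end{Rems}

Now let $k$ be a field, $l\geq1$ an odd integer, and $\varepsilon\in k$ a primitive $l$-th root of unity. Make $k$ a $\sZ$-algebra by $v\mapsto\varepsilon$, and put
\[
\Srk=\Sr\otimes_\sZ k,\qquad U_k(n)=U(n)\otimes_\sZ k,\qquad
\Ubar=U_k(n)/\langle K_i^l-1\mid1\leq i\leq n\rangle.
\]
Write $x_\varepsilon$ for the image in $\prod_{r\geq0}\Srk$ of $x\in\prod_{r\geq0}\Sr$. The maps $\zeta_r\otimes1$ send each $K_i^l$ to $1$, so together they define a homomorphism $\bar\zeta_k:\Ubar\to\prod_{r\geq0}\Srk$.

\begin{Thm}[{cf. \cite[4.6]{Fu}}]\label{root}
The map $\bar\zeta_k$ is injective, and the elements $A(\bo)_\varepsilon0(-\la,\la)_\varepsilon$, for $A\in\Thpm$ and $\la\in\N^n$, are a $k$-basis of its image.
\end{Thm}

\begin{proof}
Identify $U(n)$ with $\bigoplus_AA(\bo)U^0$ by \ref{main} and \ref{free}. Since $l$ is odd, each $K^\delta$ has the same image in $\Ubar$ as some monomial in the elements $K_i^{-2}\in R$. So $U^0$ and $R$ have the same image, and the classes of the $A(\bo)b_\la$ span $\Ubar$ over $k$. These classes are sent to the $A(\bo)_\varepsilon0(-\la,\la)_\varepsilon$, and it remains to prove that the latter are linearly independent.

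Suppose that $\sum_{A,\la}c_{A,\la}A(\bo)_\varepsilon0(-\la,\la)_\varepsilon=0$ with $c_{A,\la}\in k$. Put $g_A=\sum_\la b_\la\otimes c_{A,\la}\in R\otimes_\sZ k$. By \ref{newton}, the evaluations $g\mapsto g(\mu)$ and the automorphisms $\tau_\alpha$ extend $k$-linearly to $R\otimes_\sZ k$. The coefficient of $[A+\diag(\mu)]_\varepsilon$ in our relation is $(\tau_{\co(A)}g_A)(\mu)$, so $\tau_{\co(A)}g_A$ vanishes on $\N^n$. Equation \eqref{tri}, read in $k$, now gives $\tau_{\co(A)}g_A=0$. Hence $g_A=0$, and every $c_{A,\la}$ is zero.
\end{proof}

\begin{Rem}
In the arXiv text of \cite{Fu}, the ideal defining $\Ubar$ is printed with the range $1\leq i\leq n-1$. The index $i=n$ must be included for injectivity to hold. Indeed, $\bU(n)$ has a $\Z/2\Z$-grading in which $K_n^{\pm1}$ and $F_{n-1}$ have degree $1$ and the other generators have degree $0$. It passes to $U(n)$ and $U_k(n)$. The ideal generated by the $K_i^l-1$ with $i<n$ is homogeneous, and it is proper because every $\zeta_r\otimes1$ kills it. If it contained $K_n^l-1$, it would contain the component $-1$ of degree $0$. So $K_n^l-1$ is nonzero modulo this ideal, although it maps to zero in every $\Srk$.
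\end{Rem}

\end{document}
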